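\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
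\newcommand{\nd}{\mathrm{nd}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\eu}{eu}

\title[Cohomology of confluent hypergeometric integrals]{Cohomology of confluent hypergeometric integrals on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{general hypergeometric integrals} of type $\lambda$, a partition of $N$, are obtained by integrating a character of the centraliser of a regular matrix with Jordan blocks of sizes $\lambda$ over a projective space $\PP^{m-1}$. We prove Kimura's conjecture on their twisted de Rham cohomology: for every $\lambda$ and every point of the generic stratum, it is concentrated in degree $m-1$ and has dimension $\binom{N-2}{m-1}$. Moreover, the monomials of degree $N-m-1$ always give a basis. We then treat the Radon hypergeometric integrals, in which scalars are replaced by $r\times r$ matrices and the projective space by a Grassmannian. We prove the analogous vanishing theorem and give a formula for the dimension, which is again independent of $\lambda$. Finally, we show that the associated system of differential equations is holonomic and irreducible, with rank given by the same formula.
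\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many special functions are integrals of a single multivalued function against rational differential forms. Forms that differ by an integration by parts have the same integrals, and the quotient by these relations is a twisted de Rham cohomology group. Its dimension is the size of the differential system satisfied by the integrals, and a basis is what one needs to write that system down.

The functions of Gauss, Kummer, Bessel, Hermite and Airy arise in this way, and they correspond to the five partitions of $4$. The construction extends to every partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of an integer $N$ \cite{Gel86,GRS88,KHT92}. Consider the algebra
\[
A=\C[w]/(w^{\lambda_1})\times\dots\times\C[w]/(w^{\lambda_\ell}),
\]
and write $a_{kj}$ for the coefficient of $w^j$ in the $k$-th component of $a\in A$. A linear form $\alpha(a)=\sum\alpha_{kj}a_{kj}$ defines a multivalued character $\chi(a)=\exp\alpha(\log a)$ of $A^\times$. We say that $\alpha$ is \emph{admissible} if $\alpha(1)=\sum_k\alpha_{k0}$ is an integer and, for every $k$,
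\begin{equation}\label{eq:admissible}
\alpha_{k,\lambda_k-1}\neq0\ \text{ if }\lambda_k\ge2,\qquad\qquad \alpha_{k0}\notin\Z\ \text{ if }\lambda_k=1 .
\end{equation}
Let $z\in A^m$ be a column, regarded also as a complex $m\times N$ matrix. The general hypergeometric integrals are the integrals of $\chi(tz)$ against algebraic forms on
\[
U_z=\{[t]\in\PP^{m-1} : tz\in A^\times\}.
\]
We denote the twisted de Rham cohomology by $H^\bullet(U_z,\chi)$; see Section \ref{subsec:setup}. The \emph{generic stratum} consists of the matrices $z$ such that every $m\times m$ minor formed by the first $\mu_k$ columns of the $k$-th block, with $0\le\mu_k\le\lambda_k$ and $\sum\mu_k=m$, is nonzero.

Kimura conjectured that, on the generic stratum, the cohomology has the same dimensions for every $\lambda$ as in the non-confluent case $\lambda=(1^N)$; see \cite{Kim97a,Kim97b,BK}. Our first result proves the conjecture and provides a basis.

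\begin{thmx}\label{main:scalar}
Let $\lambda$ be a partition of $N$ and let $2\le m<N$. Let $z$ lie in the generic stratum and let $\alpha$ be admissible. Then:
\begin{enumerate}
\item $H^p(U_z,\chi)=0$ for $p\neq m-1$;
\item $\dim H^{m-1}(U_z,\chi)=\binom{N-2}{m-1}$;
\item the monomials of degree $N-m-1$ in $t_1,\dots,t_m$ give a basis of $H^{m-1}(U_z,\chi)$ (see Theorem \ref{thm:basis}).
\end{enumerate}
\end{thmx}

Special functions of a matrix argument, such as the matrix Airy function, call for a larger framework. In the \emph{Radon hypergeometric integrals} of \cite{KimRadon}, the group $A^\times$ is replaced by $\GL_r(A)$, the variable $z$ is an $m\times r$ matrix over $A$, and $U_z$ is open in the Grassmannian $\Gr(r,m)$. In Definition \ref{def:nd} we introduce an explicit open dense set of \emph{nondegenerate} matrices $z$, which for $r=1$ is the generic stratum. Define the symmetric power series
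\begin{equation}\label{eq:s}
s_r(x_1,\dots,x_r)=\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}\prod_{i\in I}\Bigl(\frac{x_i}{1+x_i}\Bigr)^{r}\prod_{i\in I,\,j\notin I}\frac{1+x_i-x_j}{x_i-x_j}
\end{equation}
and, with square brackets denoting extraction of a coefficient, the number
\begin{equation}\label{eq:kappa}
\kappa(r,m,N)=\frac{(-1)^{r(m-r)}}{r!}\,\bigl[x_1^{m-1}\cdots x_r^{m-1}\bigr]\ s_r^N\prod_i(1+x_i)^m\prod_{i\ne j}\frac{x_i-x_j}{1+x_i-x_j}.
\end{equation}

\begin{thmx}\label{main:matrix}
Let $\lambda$ be a partition of $N$, let $1\le r<m<rN$ and let $\alpha$ be admissible. Then:
\begin{enumerate}
\item for nondegenerate $z$, one has $H^p(U_z,\chi)=0$ if $p\ne r(m-r)$ (see Theorem \ref{thm:vanishing});
\item for nondegenerate $z$, the remaining group has dimension $\kappa(r,m,N)$ (see Theorem \ref{thm:dimension});
\item if $\alpha(1)=-m$, the Radon hypergeometric system is a simple holonomic $D$-module of rank $\kappa(r,m,N)$, nonsingular at every nondegenerate $z$ (see Theorem \ref{thm:system}).
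\end{enumerate}
\end{thmx}

\subsection{Context}

For $r=1$ and $\lambda=(1^N)$, the function $\chi(tz)$ is a product of powers of linear forms in general position. The cohomology is then classical; see \cite{AK11}. Kimura computed it for $m=2$ and all $\lambda$ in \cite{Kim97a}, and for the generalised Airy integrals, where $\lambda=(N)$, in \cite{Kim97b}. Hook partitions are treated in \cite{BK}; there the exponent is a polynomial, as in \cite{AKOT97}. For arbitrary $\lambda$, the integrals reduce to one-dimensional ones at the special matrices $z$ called Veronese points \cite{Kim11}. To our knowledge the conjecture was open in general. When several parts of $\lambda$ exceed $1$ and $m\ge3$, the exponent has poles along several hyperplanes and points of indeterminacy on each of them.

For $r\ge2$ and $\lambda=(1^N)$, the variety $U_z$ is the complement of $N$ Schubert divisors. Its Euler characteristic is studied in \cite{MPW}, and the series $s_r$ comes from the formula of Parusi\'nski and Pragacz \cite{PP95}. What is new in part (2) of Main Theorem \ref{main:matrix} is that the same number governs every confluent type. We know of no earlier computation of the cohomology or of the rank for general $r$, $m$ and $\lambda$. For $r=1$ the holonomicity of the system goes back to \cite{GRS88,KHT92}, and Tanisaki \cite{Tan00} relates systems of this kind to Radon transforms.

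Several of our tools come from the theory of $A$-hypergeometric systems. The passage from Euler operators to a Koszul complex of symbols is used in \cite{Ado94,MMW05}. The proof of irreducibility by Fourier transform is modelled on \cite{GKZ90,Hot98}. The Koszul complex on a product of two projective spaces in Lemma \ref{lem:koszul} is of the kind that computes hyperdeterminants of boundary format \cite[Ch.~14]{GKZ94}.

\subsection{Applications}

The basis in Main Theorem \ref{main:scalar} is valid on the whole generic stratum. Hence the first-order system satisfied by the corresponding integrals has no poles there (Corollary \ref{cor:pfaffian}). For $N=4$ and $m=2r$, Main Theorem \ref{main:matrix} shows that the matrix analogues of the five classical functions all satisfy irreducible systems of rank $2^r$ (Example \ref{ex:classical}). For $N\geq5$ it gives ranks such as $\kappa(2,4,5)=11$ and $\kappa(2,4,6)=26$ (Example \ref{ex:G24}).

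\subsection{Outline}

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:character} we present the $D$-module generated by $\chi$ and prove that it is simple. All later sections rely on this. Section \ref{sec:scalar} proves Main Theorem \ref{main:scalar}. Sections \ref{sec:matrix} and \ref{sec:system} prove Main Theorem \ref{main:matrix}, independently of Section \ref{sec:scalar}.

\section{Preliminaries and first examples}\label{sec:prelim}

This section defines the cohomology groups for all $r$ and describes the condition imposed on $z$. All varieties and $D$-modules are algebraic over $\C$.

\subsection{Characters and twisted cohomology}\label{subsec:setup}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{notation}
Fix $\lambda$, an admissible $\alpha\in A^*$ and integers $1\le r<m<rN$. Set:
\begin{itemize}
\item $M=A^r$, the module of row vectors, $R=\Mat_{r\times r}(A)$ and $H=\GL_r(A)$;
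\item $Z=\Mat_{m\times r}(A)=M^m$;
\item $\beta=\alpha\circ\Tr$, a character of the Lie algebra $R$ of $H$;
\item $\chi(a)=\exp\alpha(\log\det a)$ for $a\in H$, so that $d\log\chi=\beta(a^{-1}da)$;
\item $\St\subseteq\Mat_{r\times m}(\C)$ the set of matrices of rank $r$;
\item $G=\Gr(r,m)=\GL_r\backslash\St$ and $n=\dim G=r(m-r)$;
\item $U_z=\{[t]\in G: tz\in H\}$ for $z\in Z$.
\end{itemize}
\end{notation}
\end{minipage}}
\end{center}

The set $U_z$ is the complement of $\ell$ hyperplane sections of $G$, so it is affine. Consider the expressions $f(t)\chi(tz)$, where $f$ is a local regular function on $\St$ with $f(gt)=\det(g)^{-\alpha(1)}f(t)$ for $g\in\GL_r$. They form a line bundle with flat connection on $U_z$. We let $H^\bullet(U_z,\chi)$ be its algebraic de Rham cohomology. Adding integers to the $\alpha_{k0}$ multiplies $\chi$ by a unit. This preserves admissibility and does not change the connection up to isomorphism, so we may normalise $\alpha(1)$ to be any integer.

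Let $\tau$ be the $n$-form on $\St$ obtained by contracting the volume form $dt$ with the vector fields of a basis of $\mathfrak{gl}_r$. It is multiplied by $\det(g)^m$ under $t\mapsto gt$, for $g\in\GL_r$, and by $\det(g)^r$ under $t\mapsto tg$, for $g\in\GL_m$.

\subsection{Nondegenerate matrices}

The group $H\times H$ acts on $R$ by left and right multiplication. By the Smith normal form it has finitely many orbits. The tangent space to the orbit of $a$ is $Ra+aR$.

\begin{definition}\label{def:nd}
A matrix $z\in Z$ is \emph{nondegenerate} if the map $\phi_z\colon\St\to R$, $t\mapsto tz$, is transverse to all the orbits. In other words,
\begin{equation}\label{eq:nd}
Ra+aR+\Mat_{r\times m}(\C)\,z=R\qquad\text{for all } a=tz \text{ with } t\in\St .
\end{equation}
We denote the set of nondegenerate matrices by $Z^\nd$.
\end{definition}

\begin{lemma}\label{lem:nd}
The set $Z^\nd$ is open and dense in $Z$. For $r=1$ it is the generic stratum.
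\end{lemma}

\begin{proof}
The failure of \eqref{eq:nd} is a closed condition on $([t],z)\in G\times Z$. Since $G$ is projective, $Z^\nd$ is open. The map $(t,z)\mapsto tz$ is a submersion, so the preimage of each orbit is smooth. Generic smoothness of the projections of these finitely many preimages to $Z$ shows that $Z^\nd$ is nonempty.

Let $r=1$. Then $z$ lies in the generic stratum if and only if its entries are linearly independent and their span $L\subseteq A$ is complementary to every ideal of codimension $m$. Condition \eqref{eq:nd} says that $Aa+L=A$ for all $a=tz$ with $t\neq 0$. As $m<N$, this also forces the entries to be independent.

If an ideal $I$ of codimension $m$ contains a nonzero $a\in L$, then $Aa+L\subseteq I+L\ne A$, so $z$ is degenerate. Conversely, let $z$ lie in the generic stratum and let $0\ne a\in L$. No ideal of codimension $m$ contains $a$, so $Aa$ has codimension less than $m$. Hence $Aa$ contains an ideal of codimension $m$, and $Aa+L=A$.
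\end{proof}

\subsection{A short review of \texorpdfstring{$D$}{D}-modules}\label{subsec:Dmod}

We use the following standard facts.
\begin{enumerate}
\item[(D1)] For a closed embedding $i\colon S\to Y$ of smooth varieties, $i_+$ is an equivalence between coherent $D_S$-modules and coherent $D_Y$-modules supported on $S$. Up to a twist by a line bundle, the inverse takes the sections killed by the ideal of $S$ \cite[Thm.~1.6.1]{HTT08}.
\item[(D2)] Holonomic duality $\mathbb D$ commutes with non-characteristic inverse images and with proper direct images \cite[Sec.~2.7]{HTT08}. Inverse and direct images preserve holonomicity \cite[Thm.~3.2.3]{HTT08}.
\item[(D3)] Let $X$ be smooth and projective, and let $\cM$ be a coherent $D$-module on $X\times Y$. Suppose that its characteristic variety contains no nonzero covector pulled back from $Y$. Then its direct images on $Y$ are vector bundles with flat connection \cite[Thm.~4.2]{Kas76}.
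\end{enumerate}

Let $H$ act on a smooth variety $Y$, and let $\xi_Y$ be the vector field by which $\xi\in R$ acts on functions. A $D_Y$-module is \emph{$\beta$-equivariant} if it carries a compatible algebraic action of $H$ whose differential is $\xi\mapsto\xi_Y-\beta(\xi)$. The equivalence (D1) respects this property. Since $H$ is connected, submodules and quotients inherit it.

For a vector space $V$, the Fourier transform $\widehat\cN$ of a $D_V$-module $\cN$ is the same module, viewed over $D_{V^*}$ by exchanging coordinates and derivations up to sign. It preserves holonomicity and simplicity. If $H$ acts linearly on $V$, the exchange takes $\xi_V$ to $\xi_{V^*}$ up to the trace of $\xi$ on $V$. This trace is the differential of an algebraic character. Therefore the Fourier transform also preserves $\beta$-equivariance.

\subsection{Some examples}

\begin{example}[Classical integrals]
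Let $r=1$, $m=2$, $N=4$ and $t=(1,x)$. For $\lambda=(2,2)$ and $tz=(1+xw,\,x+w)$ we obtain the Bessel integrand
\[
\chi(tz)=x^{\alpha_{20}}\exp(\alpha_{11}x+\alpha_{21}/x).
\]
For $\lambda=(4)$ and $tz=1+xw$ we obtain the Airy integrand $\exp(\alpha_{11}x-\alpha_{12}x^2/2+\alpha_{13}x^3/3)$. In both cases $H^1$ has dimension $2$.
\end{example}

\begin{example}[Three irregular lines]
Let $r=1$, $m=3$ and $\lambda=(2,2,2)$. Then $tz=(l_k+l_k'w)_{k=1,2,3}$ for six linear forms on $\PP^2$, and
\[
\chi(tz)=l_1^{\alpha_{10}}l_2^{\alpha_{20}}l_3^{\alpha_{30}}\exp\Bigl(\alpha_{11}\frac{l_1'}{l_1}+\alpha_{21}\frac{l_2'}{l_2}+\alpha_{31}\frac{l_3'}{l_3}\Bigr).
\]
The generic stratum is defined by the independence of $l_1,l_2,l_3$ and of $l_j,l_j',l_k$ for $j\neq k$. By Main Theorem \ref{main:scalar}, the six quadratic monomials give a basis of $H^2$.
\end{example}

\section{The \texorpdfstring{$D$}{D}-module of the character}\label{sec:character}

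Let $\cX_\alpha=\cO(H)\chi$ be the direct image of the connection $d+d\log\chi$ under the open embedding $H\subseteq R$. It is a holonomic $D_R$-module. For $h\in R$, let $E_h$ denote the linear vector field $y\mapsto yh$ on any power $M^q$, and in particular on $R=M^r$. Then $E_h\chi=\beta(h)\chi$. We show that these relations generate all the others.

\begin{theorem}\label{thm:simple}
The $D_R$-module $\cX_\alpha$ is simple, and $1\mapsto\chi$ induces an isomorphism
\[
D_R\Big/\sum_{h\in R}D_R\bigl(E_h-\beta(h)\bigr)\ \cong\ \cX_\alpha .
\]
Moreover, $\mathbb D\cX_\alpha\cong\cX_{-\alpha}$.
\end{theorem}

Call a point of $M^q$ \emph{generating} if its $q$ components generate $M$ over $A$. The generating points of $M^r=R$ form the group $H$. We use the same term for $(M^*)^q$, where $M^*$ is the $\C$-linear dual. Admissibility enters through the following lemma.

\begin{lemma}\label{lem:support}
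Let $Y=M^q$ or $Y=(M^*)^q$. A coherent $\beta$-equivariant $D_Y$-module that vanishes on the open set of generating points is zero.
\end{lemma}

\begin{proof}
Let $\cN$ be a nonzero such module. Its support is closed and $H$-stable. After restricting to an $H$-stable open subset of $Y$, we may assume that the support $S$ is smooth and nonempty. By (D1), $\cN$ comes from a $\beta$-equivariant coherent $D_S$-module $\cN_S$. Generic freeness, applied to the graded module of a good filtration, shows that the fibre $W=\cN_S/\mathfrak m_y\cN_S$ is nonzero for general $y\in S$. This fibre is a rational representation of the stabiliser of $y$. If $\xi$ lies in the Lie algebra of the stabiliser, then $\xi_S\in\mathfrak m_yD_S$. Hence $\xi$ acts on $W$ by the scalar $-\beta(\xi)$.

Suppose $Y=M^q$. The point $y$ is not generating. By Nakayama's lemma there is an index $k$ for which the constant terms of the $k$-th components of $y_1,\dots,y_q$ do not span $\C^r$. Choose an idempotent $\pi\in\Mat_{r\times r}(\C)$ of rank one that kills them. Let $\xi\in R$ have $k$-th component $w^{\lambda_k-1}\pi$ and all other components zero. Then $y\xi=0$ and $\beta(\xi)=\alpha_{k,\lambda_k-1}$. The same construction works for $Y=(M^*)^q$, because $A^*\cong A$ as an $A$-module, and so $M^*$ is the module of column vectors.

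If $\lambda_k\ge2$, the additive group $c\mapsto1+c\xi$ fixes $y$. Then $\xi$ acts locally nilpotently on $W$, and $\beta(\xi)=0$. If $\lambda_k=1$, the multiplicative group $c\mapsto 1+(c-1)\xi$ fixes $y$, and $\beta(\xi)\in\Z$. Both conclusions contradict \eqref{eq:admissible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Both modules in the statement are $\beta$-equivariant, through the actions of $H$ on $D_R$ and on $\cO(H)$. The fields $E_h$ span the tangent bundle of $H$, so the map is an isomorphism over $H$. Its kernel and cokernel vanish by Lemma \ref{lem:support}.

The restriction of $\cX_\alpha$ to $H$ is a connection of rank one. Given a submodule of $\cX_\alpha$, either the submodule or the quotient therefore vanishes on $H$, and is zero by Lemma \ref{lem:support}. Thus $\cX_\alpha$ is simple. Finally, $-\alpha$ is admissible, and the simple modules $\mathbb D\cX_\alpha$ and $\cX_{-\alpha}$ agree on $H$. Adjunction gives a nonzero map from the first to the second, which is an isomorphism.
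\end{proof}

The fields $a\mapsto ha$ also multiply $\chi$ by $\beta(h)$. Since $\chi$ generates $\cX_\alpha$, the characteristic variety of $\cX_\alpha$ is contained in
\begin{equation}\label{eq:char}
\{(a,b)\in R\times R^* : b(Ra+aR)=0\}.
\end{equation}
In particular, $\phi_z$ is non-characteristic for $\cX_\alpha$ whenever $z$ is nondegenerate.

\section{A monomial basis in the scalar case}\label{sec:scalar}

In this section $r=1$, so that $R=A$ and $\beta=\alpha$. Set $c=N-m-1\ge0$ and normalise $\alpha(1)=1-N$. For a form $P(t)$ of degree $c$, the expression $P(t)\chi(tz)\tau$ is homogeneous of degree zero, so it is a twisted form of top degree on $U_z$. The space of such $P$ has dimension $\binom{N-2}{m-1}$. By Lemma \ref{lem:nd}, the following result is therefore Main Theorem \ref{main:scalar}.

\begin{theorem}\label{thm:basis}
Let $z\in Z^\nd$. Then $H^p(U_z,\chi)=0$ for $p\ne m-1$, and the map
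\[
\C[t_1,\dots,t_m]_c\longrightarrow H^{m-1}(U_z,\chi),\qquad P\longmapsto[P(t)\chi(tz)\tau],
\]
is an isomorphism.
\end{theorem}

The proof computes a Tor group over the Weyl algebra in two ways. We first establish the commutative statement to which it reduces. Let $L\subseteq A$ be the span of the entries of $z$, and let $L^\perp\subseteq A^*$ be its annihilator, of dimension $c+1$. The symbol of $E_h$ is the bilinear form $q_h(a,b)=b(ah)$ on $A\times A^*$. Fix a basis $1,h_1,\dots,h_{N-1}$ of $A$. Multiplication by $q_h$ acts on the graded space
\[
B=\bigoplus_{i\ge0}B_i,\qquad B_i=\Sym^{c+i}L^*\otimes\Sym^i(L^\perp)^*,
\]
and raises the degree by one.

\begin{lemma}\label{lem:koszul}
The Koszul complex of $q_{h_1},\dots,q_{h_{N-1}}$ on $B$ has no homology in positive homological degree. Its zeroth homology is $B_0=\Sym^cL^*$.
\end{lemma}

\begin{proof}
Let $X=\PP L\times\PP L^\perp=\PP^{m-1}\times\PP^c$. The form $q_1$ vanishes identically on $X$. A common zero $([a],[b])$ of the forms $q_{h_j}$ would thus satisfy $b(Aa+L)=0$, contradicting \eqref{eq:nd}. Hence the Koszul complex of sheaves defined by these $N-1$ sections of $\cO_X(1,1)$ is exact.

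The line bundle $\cO_X(c+i,i)$ has no cohomology at all for $-(N-2)\le i\le-1$. Indeed, the second factor has none for $-c\le i\le-1$, and the first has none for $-c-(m-1)\le i\le-c-1$. For $i\ge0$ it has no higher cohomology, and its space of sections is $B_i$.

Let $i\ge1$, and twist the Koszul complex of sheaves by $\cO_X(c+i,i)$. Its terms are sums of the bundles $\cO_X(c+i-j,i-j)$ with $0\le j\le N-1$. None of these has higher cohomology, so the complex of global sections is exact. That complex is the part of degree $i$ of the Koszul complex on $B$. The part of degree $0$ consists of $B_0$ alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Let $D$ be the Weyl algebra of $A$, filtered by total degree in coordinates and derivations. Extend the coordinates $t_1,\dots,t_m$ of $L$ to linear coordinates $(t,u)$ on $A$ with $L=\{u=0\}$. Consider the right $D$-module
\[
F=D\Big/\Bigl(\sum_ju_jD+\sum_i\partial_{t_i}D\Bigr).
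\]
It has the basis $t^\mu\partial_u^\nu$, and $\gr F=\C[L\times L^\perp]$.

The Koszul complex of the commuting elements $u_j,\partial_{t_i}$ is a free resolution of $F$. The Koszul complex of the $u_j$ on $\cX_\alpha=\cO(A^\times)\chi$ resolves $\cO(L^\times)\chi$, where $L^\times=L\cap A^\times$. The Koszul complex of the $\partial_{t_i}$ on this last module is its de Rham complex. We obtain
\begin{equation}\label{eq:tor}
\Tor^D_i(F,\cX_\alpha)\cong H^{m-i}(L^\times,\chi).
\end{equation}
For $i=0$, the element $P(t)\otimes\chi$ corresponds to the class of $P\chi\,dt$.

Next we resolve $\cX_\alpha$. The common zero set of the $q_h$ in $A\times A^*$ is the union of the spaces $I\times I^\perp$ over the finitely many ideals $I$ of $A$. It has codimension $N$, so $q_1,q_{h_1},\dots,q_{h_{N-1}}$ is a regular sequence. By Theorem \ref{thm:simple}, the Koszul complex of the commuting operators $E_h-\alpha(h)$, with $h$ in our basis, is a free resolution of $\cX_\alpha$. The groups \eqref{eq:tor} are therefore the Koszul homology of these $N$ operators acting on $F$ from the right.

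Give the coordinates weight $1$ and the derivations weight $-1$. Then $F=\bigoplus_e F_e$, where $F_e$ is spanned by the $t^\mu\partial_u^\nu$ with $|\mu|-|\nu|=e$, and each $E_h$ preserves $F_e$. The Euler operator
\[
E_1=\sum_i(\partial_{t_i}t_i-1)+\sum_ju_j\partial_{u_j}
\]
has class $-m$ in $F$. If $Q\in D$ has weight $e$, then $QE_1=(E_1-e)Q$. Hence $E_1-\alpha(1)$ acts on $F_e$ by the scalar $-m-e+N-1=c-e$.

It follows that the summands with $e\ne c$ contribute no homology. The Koszul complex of $F_c$ is $K\oplus K[1]$, where $K$ is the Koszul complex of the remaining $N-1$ operators. The associated graded complex of $K$ is the complex of Lemma \ref{lem:koszul}, and the filtration is exhaustive and bounded below. So $K$ has homology only in degree $0$, and $\C[t]_c\to H_0(K)$ is an isomorphism. By \eqref{eq:tor}, we have $H^p(L^\times,\chi)=0$ for $p\le m-2$, and $P\mapsto[P\chi\,dt]$ is an isomorphism from $\C[t]_c$ to $H^m(L^\times,\chi)$.

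Finally, the coordinate $l=a_{10}$ gives an isomorphism $L^\times\cong U_z\times\C^\times$, under which the connection is pulled back from $U_z$. The K\"unneth formula gives
\[
H^p(L^\times,\chi)=H^p(U_z,\chi)\ \oplus\ \frac{dl}{l}\wedge H^{p-1}(U_z,\chi).
\]
Since $U_z$ is affine, $H^p(U_z,\chi)=0$ for $p\geq m$. Since $\frac{dl}{l}\wedge\tau=dt$, both assertions follow.
\end{proof}

\section{Cohomology in the matrix case}\label{sec:matrix}

We return to arbitrary $r$ and fix $z\in Z^\nd$. Let $j\colon U_z\to G$ be the inclusion, and let $\cM_\alpha$ be the direct image of our connection under $j$. Its pullback to $\St$ is $\phi_z^*\cX_\alpha$. Since $U_z$ is affine, the de Rham hypercohomology of $\cM_\alpha$ on $G$ is $H^\bullet(U_z,\chi)$.

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:vanishing}
The spaces $H^p(U_z,\chi)$ and $H^{2n-p}(U_z,\chi^{-1})$ are dual. In particular, $H^p(U_z,\chi)=0$ for $p\ne n$.
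\end{theorem}

\begin{proof}
Identify a standard chart of $G$ with the set of matrices $t=(I_r\,|\,x)$, up to a permutation of the columns. The restriction of $\phi_z$ to this chart is still non-characteristic for $\cX_\alpha$, because $d\phi_z$ maps the directions along the $\GL_r$-orbit into $Ra$. By (D2) and Theorem \ref{thm:simple}, the module $\mathbb D\cM_\alpha$ is isomorphic to $\phi_z^*\cX_{-\alpha}$ on each chart. Consequently the natural map $\mathbb D\cM_\alpha\to j_*j^*\mathbb D\cM_\alpha=\cM_{-\alpha}$ is an isomorphism.

The duality now follows from (D2), applied to the map from $G$ to a point. As $U_z$ is affine, both cohomologies vanish in degrees greater than $n$, hence also in degrees less than $n$.
\end{proof}

\subsection{The dimension of the top cohomology}

\begin{theorem}\label{thm:dimension}
We have $\dim H^n(U_z,\chi)=\kappa(r,m,N)$.
\end{theorem}

By Theorem \ref{thm:vanishing} it suffices to compute the Euler characteristic of $H^\bullet(U_z,\chi)$. We first show that it does not change when $A$ is deformed to the algebra $\C^N$, and then compute it for $\C^N$. The deformation is a version of the confluence process of \cite{KT06}. For $\eps\in\C$, set
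\[
A_\eps=\prod_{k=1}^{\ell}\ \C[w]\Big/\Bigl(w(w-\eps)\cdots\bigl(w-(\lambda_k-1)\eps\bigr)\Bigr).
\]
We identify $A_\eps$ with $A$ as a vector space through the monomials $w^j$ with $j<\lambda_k$. Then $\alpha$, $\beta$, $z$, $\phi_z$ and the unit element do not depend on $\eps$, while the product depends polynomially on $\eps$. We write $R_\eps$, $H_\eps$, $\chi_\eps$, $\cX_{\alpha,\eps}$, $\cM_{\alpha,\eps}$ and $U_{z,\eps}$ for the objects attached to $A_\eps$.

For $\eps\ne0$ we have $A_\eps\cong\C^N$, and the exponents of $\chi_\eps$ are the values of $\alpha$ on the primitive idempotents. An idempotent of the $k$-th factor is a Lagrange polynomial in $w/\eps$ of degree $\lambda_k-1$. If $\lambda_k\ge2$, then \eqref{eq:admissible} shows that the corresponding exponent is a nonconstant polynomial in $1/\eps$. So $\alpha$ is admissible for $A_\eps$ for all but countably many $\eps$.

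As in Lemma \ref{lem:nd}, the set $S$ of those $\eps$ for which $z$ is nondegenerate is Zariski open, and it contains $0$. We call $\eps\in S$ \emph{good} if $\alpha$ is admissible for $A_\eps$. Thus $0$ is good, and there are nonzero good values.

\begin{lemma}\label{lem:confluence}
The Euler characteristic of $H^\bullet(U_{z,\eps},\chi_\eps)$ is the same for all good $\eps$.
\end{lemma}

\begin{proof}
Let $\Omega=\{(a,\eps)\in R\times S: a\in H_\eps\}$. The closed relative form $\beta(a^{-1}da)$ makes $\cO(\Omega)\chi$ a module over $D_R\otimes\cO(S)$. Let $\cN$ be the submodule generated by $\chi$. It has no $\cO(S)$-torsion.

Let $\eps_0$ be good. The generator of $\cN/(\eps-\eps_0)\cN$ satisfies the relations of Theorem \ref{thm:simple}, so this module is a quotient of $\cX_{\alpha,\eps_0}$. Specialisation maps it back to $\cX_{\alpha,\eps_0}$, sending generator to generator. We obtain an exact sequence
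\[
0\longrightarrow\cN\xrightarrow{\ \eps-\eps_0\ }\cN\longrightarrow\cX_{\alpha,\eps_0}\longrightarrow0 .
\]
The last term is flat over $\cO_R$, so the sequence stays exact after applying $\phi_z^*$. Since $\alpha(1)\in\Z$, these modules are equivariant for left multiplication by $\GL_r$, with $\chi(ga)=\det(g)^{\alpha(1)}\chi(a)$. They descend from $\St$ to $G$ and give an exact sequence
\begin{equation}\label{eq:family}
0\longrightarrow\cM\xrightarrow{\ \eps-\eps_0\ }\cM\longrightarrow\cM_{\alpha,\eps_0}\longrightarrow0,
\end{equation}
in which $\cM$ does not depend on $\eps_0$.

We claim that $\cM$ is coherent over $D_G\otimes\cO(S)$. Filter $\cN$ by the order of the operator applied to $\chi$. As in \eqref{eq:char}, the module $\gr\cN$ is supported on the set of $(a,b,\eps)$ with $b(R_\eps a+aR_\eps)=0$. For the induced filtration, $\gr\phi_z^*\cN$ is a quotient of the pullback of $\gr\cN$. It is thus a coherent sheaf supported on the cone
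\[
\Lambda=\{(t,b,\eps)\in\St\times R^*\times S : b(R_\eps tz+tzR_\eps)=0\}.
\]
The symbols of differential operators on $\St$ act through the map $\Lambda\to T^*\St\times S$ given by $b\mapsto b\circ d\phi_z$. By \eqref{eq:nd}, no nonzero $b$ is sent to the zero section. A map of cones with this property is finite. So the filtration is good, and the claim follows.

The groups $\mathbb H^p(G,\Omega_G^\bullet\otimes\cM)$ are then finitely generated over $\cO(S)$. Indeed, every coherent $D_G\otimes\cO(S)$-module is a quotient of an induced module $D_G\otimes_{\cO_G}\mathcal E$, with $\mathcal E$ coherent on $G\times S$, and the kernel is again coherent. The de Rham complex of the induced module is quasi-isomorphic to $\omega_G\otimes\mathcal E[-n]$, whose cohomology is finitely generated because $G$ is projective. One concludes by descending induction on $p$.

By the long exact sequence of \eqref{eq:family}, the Euler characteristic at $\eps_0$ is the alternating sum of the ranks of these $\cO(S)$-modules. It is therefore independent of $\eps_0$.
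\end{proof}

We write $\eu$ for the topological Euler characteristic. The next computation follows the method of \cite{PP95}.

\begin{lemma}\label{lem:euler}
If $A=\C^N$ and $z$ is nondegenerate, then $\eu(U_z)=(-1)^n\kappa(r,m,N)$.
\end{lemma}

\begin{proof}
Here $z$ is a tuple of linear maps $z_1,\dots,z_N\colon\C^m\to\C^r$, and $U_z$ consists of the subspaces $E$ with $E\cap\ker z_i=0$ for all $i$. For $\mathbf k\in\{0,\dots,r\}^N$, let
\[
Y_{\mathbf k}=\{(E,K_1,\dots,K_N) : E\in G,\ K_i\subseteq E\cap\ker z_i,\ \dim K_i=k_i\}.
\]
The sum $\sum_k(-1)^k\eu(\Gr(k,d))=\sum_k(-1)^k\binom dk$ equals $1$ for $d=0$ and $0$ otherwise. Summing over the fibres of $Y_{\mathbf k}\to G$ gives $\eu(U_z)=\sum_{\mathbf k}(-1)^{|\mathbf k|}\eu(Y_{\mathbf k})$.

Let $\cS$ be the tautological bundle of $G$, and let $\cK_i$ be the tautological bundle of the Grassmann bundle $\Gr(k_i,\cS)$. On the fibre product of these Grassmann bundles, $Y_{\mathbf k}$ is the zero scheme of a section of $\bigoplus_i(\cK_i^*)^{\oplus r}$. It is smooth of the expected dimension. To see this, consider the smooth variety
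\[
\Theta=\Bigl\{(a,K_1,\dots,K_N)\in R\times\prod_i\Gr(k_i,r) : K_ia_i=0\Bigr\}.
\]
The projection $\Theta\to R$ is $H\times H$-equivariant, so the image of its differential contains $Ra+aR$. By \eqref{eq:nd} it is transverse to $\phi_z$, and $Y_{\mathbf k}$ is the quotient of $\St\times_R\Theta$ by the free action of $\GL_r$.

The Gauss--Bonnet and adjunction formulas now give $\eu(Y_{\mathbf k})=\int_Gc(TG)\,\sigma_{k_1}\cdots\sigma_{k_N}$. Here $\sigma_k$ is the pushforward from $\Gr(k,\cS)$ of the class $c(\cK^*\otimes\cS/\cK)\,c_k(\cK^*)^r/c(\cK^*)^r$. If $x_1,\dots,x_r$ are the Chern roots of $\cS^*$, then
\[
\sigma_k=\sum_{|I|=k}\ \prod_{i\in I}\Bigl(\frac{x_i}{1+x_i}\Bigr)^r\prod_{i\in I,\,j\notin I}\frac{1+x_i-x_j}{x_i-x_j}.
\]
Comparing with \eqref{eq:s}, we find $\eu(U_z)=\int_Gc(TG)\,s_r^N$. Formula \eqref{eq:kappa} follows from the standard identities
\[
c(TG)=\frac{\prod_i(1+x_i)^m}{\prod_{i\ne j}(1+x_i-x_j)},\qquad
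\int_Gf=\frac1{r!}\bigl[x_1^{m-1}\cdots x_r^{m-1}\bigr]\ f\prod_{i\ne j}(x_i-x_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
Choose a good $\eps\ne0$. By Theorem \ref{thm:vanishing} and Lemma \ref{lem:confluence}, the number $(-1)^n\dim H^n(U_z,\chi)$ is the Euler characteristic of $H^\bullet(U_{z,\eps},\chi_\eps)$. The function $\chi_\eps$ is a product of complex powers of regular functions, so its connection has regular singularities. By Deligne's comparison theorem \cite[II.6.2]{Del70}, its de Rham cohomology is the cohomology of a local system of rank one. The Euler characteristic is therefore $\eu(U_{z,\eps})$, and Lemma \ref{lem:euler} applies.
\end{proof}

\subsection{Some values of \texorpdfstring{$\kappa$}{kappa}}

For $r=1$ we have $s_1=(1+x)^{-1}$ and $\kappa(1,m,N)=\binom{N-2}{m-1}$. This gives a second proof of parts (1) and (2) of Main Theorem \ref{main:scalar}.

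\begin{example}[Matrix analogues of the classical functions]\label{ex:classical}
Let $N=4$ and $m=2r$. By Lemma \ref{lem:euler} we may compute with four general $r$-planes in $\C^{2r}$. Such a configuration is a direct sum of $r$ configurations of four distinct lines in $\C^2$. The torus $(\C^\times)^r$ that scales the summands acts on $U_z$, with fixed locus $(\PP^1\setminus\{4\text{ points}\})^r$. Hence $\eu(U_z)=(-2)^r$ and $\kappa(r,2r,4)=2^r$.
\end{example}

\begin{example}[Lines in $\PP^3$]\label{ex:G24}
Let $r=2$, $m=4$ and $h=x_1+x_2$. Up to degree $4$ we have $s_2=(1+h)^{-1}-x_1^2x_2^2$. The class $x_1^2x_2^2$ is that of a point, and $G$ is a quadric in $\PP^5$. Therefore
\[
\kappa(2,4,N)=2\,[h^4]\,\frac{(1+h)^{6-N}}{1+2h}-N .
\]
For $N=3,\dots,7$ the values are $1,4,11,26,55$.
\end{example}

\section{The hypergeometric system}\label{sec:system}

In this section we normalise $\alpha(1)=-m$, so that $\chi(tz)\tau$ is a twisted form of top degree on $U_z$. Regard $z\in Z$ as a complex $m\times rN$ matrix $(z_{ij})$. For $g\in\mathfrak{gl}_m$, let $E'_g$ be the vector field $z\mapsto gz$. The \emph{Radon hypergeometric system} $\cH_\alpha$ is the quotient of $D_Z$ by the left ideal generated by:
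\begin{enumerate}
\item[(i)] the minors of size $r+1$ of the matrix $(\partial/\partial z_{ij})$;
\item[(ii)] the operators $E'_g+r\Tr g$, for $g\in\mathfrak{gl}_m$;
\item[(iii)] the operators $E_h-\beta(h)$, for $h\in R$.
\end{enumerate}
For $r=1$ this is the general hypergeometric system of \cite{Gel86,GRS88,KHT92}.

Let $\mathcal P$ be the $D$-module on $G\times Z$ obtained by descent from the pullback of $\cX_\alpha$ along the submersion $(t,z)\mapsto tz$. It is the direct image of a connection on the affine open set $\mathcal U=\{([t],z): tz\in H\}$. Let $\cG_\alpha$ be the $n$-th relative de Rham cohomology of $\mathcal P$ over $Z$. Concretely, $\cG_\alpha$ is the space of twisted relative $n$-forms on $\mathcal U$ modulo exact forms. It is $\beta$-equivariant, and it is holonomic by (D2).

\begin{theorem}\label{thm:system}
The assignment $1\mapsto[\chi(tz)\tau]$ defines an isomorphism $\cH_\alpha\cong\cG_\alpha$ of simple holonomic $D_Z$-modules. Their restriction to $Z^\nd$ is a vector bundle with flat connection, of rank $\kappa(r,m,N)$, whose fibre at $z$ is $H^n(U_z,\chi)$.
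\end{theorem}

We compare the two modules after Fourier transform. Let $Y\subseteq Z^*=(M^*)^m$ be the open set of generating points. Let $\Sigma\subseteq Y$ be the closed subset where the components span a complex vector space of dimension at most $r$. A generating point has rank at least $r$, so the minors of size $r+1$ cut out $\Sigma$ as a smooth subscheme. Its points are the products $t^{\mathsf T}b$, where $t\in\St$ and $b\in(M^*)^r$ is an $A$-basis of $M^*$. In particular, $\Sigma$ is a single orbit of $\GL_m\times H$. Denote the embedding by $i\colon\Sigma\to Y$.

\begin{lemma}\label{lem:fourierH}
The restriction of $\widehat\cH_\alpha$ to $Y$ is the image under $i_+$ of a connection of rank at most one.
\end{lemma}

\begin{proof}
By (i), the generator of $\widehat\cH_\alpha$ is killed by the ideal of $\Sigma$. By (D1), the restriction is the direct image of a $D_\Sigma$-module, generated locally by the corresponding section $v$. By (ii) and (iii), the vector fields coming from $\GL_m\times H$ preserve $\cO_\Sigma v$. They span the tangent bundle of $\Sigma$, so $D_\Sigma v=\cO_\Sigma v$.
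\end{proof}

\begin{lemma}\label{lem:fourierG}
The restriction of $\widehat\cG_\alpha$ to $Y$ is the image under $i_+$ of a connection of rank one. The class $[\chi(tz)\tau]$ is nonzero in this restriction.
\end{lemma}

\begin{proof}
Consider first $\widehat\cX_\alpha$, a module on $R^*=(M^*)^r$. It is generated by $\chi$, which is an eigenvector for the vector fields coming from $H$. The generating points of $R^*$ form one $H$-orbit. On this orbit $\widehat\cX_\alpha$ is thus a connection generated over $\cO$ by $\chi$. By Lemma \ref{lem:support} it is nonzero, so it has rank one.

The Fourier transform along $Z$ commutes with de Rham cohomology along $G$. So $\widehat\cG_\alpha$ is the $n$-th relative de Rham cohomology of the partial transform $\widehat{\mathcal P}$ on $G\times Z^*$. On the chart $t=(I_r\,|\,x)$, write $z=(z',z'')$ with $z'\in M^r$, and similarly $y=(y',y'')\in Z^*$. Put $a=tz=z'+xz''$. In the coordinates $(x,a,z'')$ we have $\mathcal P=\cO\boxtimes\cX_\alpha\boxtimes\cO$, and
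\[
\langle y,z\rangle=\langle y',a\rangle+\langle y''-x^{\mathsf T}y',z''\rangle .
\]
In the coordinates $(x,\,y',\,y''-x^{\mathsf T}y')$ we therefore have $\widehat{\mathcal P}=\cO\boxtimes\widehat\cX_\alpha\boxtimes\Delta$, where $\Delta$ is generated by the delta function $\delta$ at the origin. The form $\chi(tz)\tau$ becomes $\pm\chi\,\delta(y''-x^{\mathsf T}y')\,dx$. In particular, $\widehat{\mathcal P}$ is supported on the pairs $([t],t^{\mathsf T}b)$, and $\widehat\cG_\alpha$ vanishes on $Y\setminus\Sigma$.

Now restrict to the open subset of $Y$ where $y'$ is generating. Such subsets cover $\Sigma$ as the chart varies. Over this subset the support of $\widehat{\mathcal P}$ lies in our chart and projects isomorphically onto the corresponding part of $\Sigma$. Locally, after an invertible linear change depending on $y$, the entries of $y''-x^{\mathsf T}y'$ become the entries of $x-x(y)$ together with a system $f$ of equations for $\Sigma$. The delta function is then a unit times $\delta(x-x(y))\,\delta(f)$. The de Rham cohomology in $x$ of the module generated by $\delta(x-x(y))$ is free of rank one, with generator $\delta(x-x(y))\,dx$.

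Thus $\widehat\cG_\alpha$ is the direct image of the rank one connection $\cO\boxtimes\widehat\cX_\alpha$ on this part of $\Sigma$. The class $[\chi(tz)\tau]$ is a unit times $\chi\,\delta(f)$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:system}]
The operators (iii) kill $\chi(tz)$. So do the operators (i): on functions of $a=tz$, the matrix $(\partial/\partial z_{ij})$ acts as $t^{\mathsf T}(\partial/\partial a)$, a product through a space of dimension $r$. An operator (ii) sends $\chi(tz)\tau$ to its Lie derivative along the vector field $t\mapsto tg$ on $G$, which is exact. Hence the map $\cH_\alpha\to\cG_\alpha$ is well defined.

Both modules are $\beta$-equivariant. By Lemmas \ref{lem:fourierH} and \ref{lem:fourierG}, the Fourier transform of the map restricts on $Y$ to an isomorphism of simple modules. Lemma \ref{lem:support} shows that its kernel and cokernel vanish. The same lemma shows that no nonzero submodule or quotient of $\widehat\cG_\alpha$ vanishes on $Y$. Hence $\widehat\cG_\alpha$ is simple, and so is $\cG_\alpha$.

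A covector in the characteristic variety of $\mathcal P$ is the pullback of a covector $b$ as in \eqref{eq:char}. If its component along $G$ vanishes, then $b$ also kills $\Mat_{r\times m}(\C)\,z$. For $z\in Z^\nd$ this forces $b=0$. By (D3), $\cG_\alpha$ is a vector bundle with flat connection on $Z^\nd$. It is a cokernel, so its fibre at $z$ is $H^n(U_z,\chi)$. Theorem \ref{thm:dimension} gives the rank.
\end{proof}

Combining this with Theorem \ref{thm:basis}, we obtain the application stated in the introduction.

\begin{corollary}\label{cor:pfaffian}
Let $r=1$ and normalise $\alpha(1)=1-N$. The vector $\omega$ of the classes $[t^\mu\chi(tz)\tau]$, with $|\mu|=N-m-1$, satisfies a system $d\omega=\Gamma\omega$. The entries of $\Gamma$ are algebraic $1$-forms that are regular on the whole generic stratum.
\end{corollary}

\begin{proof}
Changing the normalisation of $\alpha(1)$ does not change $\cG_\alpha$ up to isomorphism. By Theorem \ref{thm:system}, it is a vector bundle with connection on the generic stratum. By Theorem \ref{thm:basis}, the given classes form a basis of every fibre, so they are a global frame.
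\end{proof}

\end{document}
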